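\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\BA}{\mathbb{A}}
\nc{\CE}{\mathcal{E}}
\nc{\CF}{\mathcal{F}}
\nc{\CI}{\mathcal{I}}
\nc{\CM}{\mathcal{M}}
\nc{\CN}{\mathcal{N}}
\nc{\CO}{\mathcal{O}}
\nc{\CP}{\mathcal{P}}
\nc{\CQ}{\mathcal{Q}}
\nc{\CT}{\mathcal{T}}
\nc{\CV}{\mathcal{V}}
\nc{\CW}{\mathcal{W}}
\nc{\CX}{\mathcal{X}}
\nc{\CY}{\mathcal{Y}}
\nc{\CZ}{\mathcal{Z}}
\nc{\QCoh}{\on{QCoh}}
\nc{\Coh}{\on{Coh}}
\nc{\Dmod}{\on{D-mod}}
\nc{\Vect}{\on{Vect}}
\nc{\Spec}{\on{Spec}}
\nc{\Sym}{\on{Sym}}
\nc{\Tot}{\on{Tot}}
\nc{\Aut}{\on{Aut}}
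\nc{\Fit}{\on{Fit}}
\nc{\cd}{\on{cd}}
\nc{\oblv}{\mathbf{oblv}}
\nc{\CMaps}{{\mathcal M}aps}

\begin{document}

\title[Finiteness for stacks with affine stabilizers]
{A short proof of the finiteness theorems for stacks with affine stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Drinfeld and Gaitsgory showed that on a QCA algebraic stack in characteristic zero, quasi-coherent
cohomology is bounded and commutes with colimits. We give a short proof that uses neither gerbes
nor the resolution property. Compact generation of the category of D-modules is then deduced
directly, without ind-coherent sheaves and without a second stratification argument.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The aim of this paper}

Let $k$ be a field of characteristic $0$. The paper \cite{DG} establishes two finiteness theorems for
quasi-compact algebraic stacks over $k$ with affine automorphism groups. The one about D-modules is
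deduced from the one about quasi-coherent sheaves, which is the main theorem of {\it loc.\ cit.}
We give simpler proofs of both.

\sssec{}

The geometric idea is as follows. Given a point $y$, we find a sheaf of finite type on the whole stack
such that $\Aut(y)$ acts faithfully on its fiber at $y$. This sheaf is a vector bundle on the locus where
it has the same rank as at $y$. By Nakayama's lemma, its frame bundle is a Deligne--Mumford stack near $y$,
and in characteristic $0$ this is enough to bound cohomology.

\ssec{Results on $\Dmod(\CY)$ and $\QCoh(\CY)$}

\begin{thm} \label{t:Dmod}
If $\CY$ is an algebraic stack almost of finite type over $k$ whose geometric points have affine
automorphism groups, then the DG category $\Dmod(\CY)$ has a set of compact generators.
\end{thm}

This is \cite[Theorem 8.1.1]{DG}. We obtain the same generators, see Remark~\ref{r:ind}.
The proof rests on the next theorem.

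\begin{thm} \label{t:main}
Let $\CY$ be a quasi-compact algebraic stack over $k$, possibly derived and not necessarily Noetherian,
whose geometric points have affine automorphism groups.
\begin{enumerate}
\item[(i)] The functor $\Gamma(\CY,-):\QCoh(\CY)\to\Vect$ preserves colimits.
\item[(ii)] It sends $\QCoh(\CY)^{\leq 0}$ to $\Vect^{\leq n}$ for some integer $n$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.4.2]{DG}. The QCA condition imposed there also requires the classical
inertia stack to be finitely presented. Hall and Rydh \cite[Theorem 2.1]{HR1} removed that
requirement, and we do not need it either.

\ssec{Relation to earlier proofs}

\sssec{}

The substance of the known proofs of Theorem~\ref{t:main} is the construction of a stratification
by quotient stacks. For stacks of finite type such stratifications go back to Kresch \cite[Sect.~3.5]{Kr}.
In \cite[Sect.~2.5]{DG} one stratifies by gerbes, neutralizes these on finite \'etale covers,
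descends the resulting group schemes to a base of finite type, and spreads out a homogeneous space $GL_n/G$.

\medskip

The shortest earlier proof known to us is that of \cite[Sect.~2]{HR1}. It invokes:
\begin{itemize}
\item the existence of a locally closed gerbe with a given generic point \cite[Theorem B.2]{Ry1};
\item the existence of an embedding $G\subset GL_n$ with quasi-affine quotient \cite[Lemma 3.1]{To};
\item descent of the resolution property from a finite field extension, and the theorem that this
property yields a quasi-affine morphism to $BGL_n$ \cite{To,Gr};
\item twice, the approximation theorem for quasi-affine morphisms \cite[Theorem C]{Ry2}.
\end{itemize}

None of these is used below. They are replaced by the four steps of Sect.~\ref{ss:proof key} and
the Koszul complex of Lemma~\ref{l:DM}. The saving has two sources. Our sheaf is defined on all of $\CY$
from the start, so it need not be spread out from a gerbe. And the property that we ask of the frame
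bundle is open, so no approximation theorem is needed for it.

\sssec{}

The rest of the outline is inherited. The truncation argument of Sect.~\ref{ss:reduction} and the
open--closed d\'evissage come from \cite{DG}. The use of finitely presented substacks and of the
constructible topology comes from \cite{HR1}. We include the proofs of these steps.
As in \cite{HR1}, for non-Noetherian stacks we quote from \cite{Ry3} that a sheaf is the union of its
subsheaves of finite type. The use of frame bundles of faithful vector bundles is classical,
see \cite[Lemma 2.12]{EHKV}.

\sssec{}

To pass to D-modules, \cite{DG} constructs an induction functor (Sect.~6.3), proves compactness
by means of an internal Hom (Sect.~3.4 or 8.2), and proves generation by a second induction over
the strata (Sect.~3.5 or 2.6). We write down the functors that the generators should corepresent.
Compactness is then immediate from Theorem~\ref{t:main}, and generation follows from the projection formula.
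What we retain from their construction is the relative de Rham complex, which gives corepresentability.

\ssec{Contents}

Sect.~\ref{s:recollections} lists the general facts that we quote. Theorem~\ref{t:main} is proved
in Sect.~\ref{s:proof}, and Theorem~\ref{t:Dmod} in Sect.~\ref{s:Dmod}.

Sect.~\ref{s:variant} is not needed for either proof. It shows that when the diagonal is quasi-affine,
Theorem~\ref{t:main} can be proved with no stratification at all.

\ssec{Conventions and notation}

The diagonal of an algebraic stack is assumed to be representable by algebraic spaces,
quasi-compact and quasi-separated. This covers both notions of algebraic stack in \cite{DG}.

Categories are DG categories, and functors are derived unless we say otherwise. A functor is
\emph{continuous} if it preserves colimits. A \emph{sheaf} on $\CY$ is an object of $\QCoh(\CY)^\heartsuit$.
We let $\cd(\CY)$ be the least $n\geq 0$, possibly $\infty$, such that $H^i(\CY,\CF)=0$ for all
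sheaves $\CF$ and all $i>n$.

\section{Recollections} \label{s:recollections}

Let $\CY$ be a quasi-compact algebraic stack. Fix a smooth surjection $p:U\to\CY$ with $U$ affine, and let
$p_n:U_n\to\CY$ be the terms of its \v{C}ech nerve. Nothing in this section requires affine
automorphism groups or characteristic $0$.

\ssec{Cohomology}

References for this subsection are \cite[Vol.~I, Ch.~3]{GR2} and \cite{HR2}.

\sssec{} \label{sss:t}

The t-structure on $\QCoh(\CY)$ is left-complete, and its truncation functors commute with direct sums.
Both properties are inherited from affine schemes by descent. Direct image from the underlying classical
stack $^{cl}\CY$ is an equivalence on hearts, so $\cd(\CY)=\cd({}^{cl}\CY)$.

\sssec{} \label{sss:colim}

We have $\Gamma(\CY,\CF)=\Tot\,\Gamma(U_\bullet,p_\bullet^*\CF)$. For $\CF\in\QCoh(\CY)^{\geq a}$,
only finitely many terms contribute to a given cohomological degree. Hence $H^i(\CY,-)$ commutes with
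filtered colimits in $\QCoh(\CY)^{\geq a}$, for every $a$.

\sssec{} \label{sss:rep}

A quasi-compact and quasi-separated algebraic space has finite $\cd$ \cite[Tag 072B]{SP}. Consequently,
if $f:\CX\to\CY$ is representable and quasi-compact, then $f_*$ has bounded cohomological amplitude
and satisfies the projection formula.

\ssec{Geometry}

In this subsection all stacks are classical.

\sssec{} \label{sss:union}

Every sheaf on $\CY$ is the filtered union of its subsheaves of finite type.
This is \cite[Proposition 15.4]{LM} for Noetherian $\CY$, and the main theorem of \cite{Ry3} in general.

\sssec{} \label{sss:ZMT}

A separated quasi-finite morphism of finite type between algebraic spaces is quasi-affine. This is a
form of Zariski's main theorem, see \cite[Proposition 3.1]{OS}. In particular, a monomorphism of finite type
between algebraic stacks is quasi-affine.

\sssec{} \label{sss:DM locus}

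On any algebraic stack, the points $x$ with $\on{Lie}\Aut(x)=0$ form an open substack. Indeed, the spaces
$(\on{Lie}\Aut(x))^*$ are the fibers of a sheaf of finite type, namely the restriction to the unit
section of the relative differentials of the inertia stack. This open substack has unramified diagonal,
so it has an \'etale atlas \cite[Tag 06N3]{SP}. We call it the \emph{Deligne--Mumford locus}.

\section{Proof of Theorem~\ref{t:main}} \label{s:proof}

\ssec{Reduction to a bound for sheaves} \label{ss:reduction}

Suppose that $n:=\cd(\CY)$ is finite, and let $\CF\in\QCoh(\CY)$. By left-completeness,
$\Gamma(\CY,\CF)=\lim_a\Gamma(\CY,\tau^{\geq a}\CF)$. The fiber of
$\tau^{\geq a-1}\CF\to\tau^{\geq a}\CF$ is a sheaf placed in degree $a-1$, so this map is bijective on
$H^i(\CY,-)$ whenever $a\leq i-n$. Thus the tower stabilizes in each degree, and
$$H^i(\CY,\CF)\simeq H^i(\CY,\tau^{\geq i-n}\CF).$$
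This gives (ii). By Sects.~\ref{sss:t} and \ref{sss:colim} the right-hand side commutes with direct sums,
which gives (i).

\medskip

It remains to prove that $\cd(\CY)<\infty$. In view of Sect.~\ref{sss:t}, \emph{all stacks in the rest of
this section are taken to be classical and quasi-compact}.

\ssec{D\'evissage}

By a \emph{piece} of $\CY$ we mean a substack cut out by an ideal of finite type in a quasi-compact open
substack. The preimage of a piece under a morphism is again a piece.

\begin{lem} \label{l:devissage} \hfill
\begin{enumerate}
\item[(a)] If $\CY$ has finite $\cd$, so does each of its pieces.
\item[(b)] If a closed piece $\CZ\subset\CY$ and its complement have finite $\cd$, so does $\CY$.
\item[(c)] If every point of $\CY$ lies in a piece of finite $\cd$, then $\CY$ has finite $\cd$.
\end{enumerate}
\end{lem}

\begin{proof}
Point (a) follows from Sect.~\ref{sss:rep}.

\medskip

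(b) Let $\CI$ be the ideal of $\CZ$, let $j$ be the embedding of $\CY-\CZ$, and let $d$ bound the amplitude
of $j_*$. Since $\CI$ is of finite type, a sheaf that vanishes off $\CZ$ is the union of its subsheaves
killed by powers of $\CI$. These are finite extensions of sheaves on $\CZ$. By Sect.~\ref{sss:colim},
such a sheaf has no cohomology in degrees above $\cd(\CZ)$. For any sheaf $\CF$, the fiber of
$\CF\to j_*j^*\CF$ vanishes off $\CZ$ and lives in degrees $[0,d+1]$. Hence
$$\cd(\CY)\leq\max\bigl(\cd(\CY-\CZ),\ \cd(\CZ)+d+1\bigr).$$

(c) Pieces have constructible preimages in $U$, and the constructible topology of $U$ is quasi-compact
\cite[Tag 0901]{SP}. So $\CY$ is covered by finitely many pieces $\CZ_1,\dots,\CZ_m$ of finite $\cd$.
We use induction on $m$, the case $m=0$ being trivial.

Let $\CW$ be a quasi-compact open substack in which $\CZ_m$ is closed. By Sect.~\ref{sss:union} and the
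quasi-compactness of $\CW$, some ideal of finite type cuts out a closed piece $\CY'$ with complement $\CW$.
Each of $\CY'$ and $\CW-\CZ_m$ is covered by its intersections with $\CZ_1,\dots,\CZ_{m-1}$.
So both have finite $\cd$, by (a) and the induction hypothesis. Now apply (b) to $\CZ_m\subset\CW$,
and then to $\CY'\subset\CY$.
\end{proof}

\sssec{}

The pieces will be supplied by the following proposition, proved in Sect.~\ref{ss:proof key}.

\begin{prop} \label{p:key}
Let $y$ be a geometric point of $\CY$ with $\Aut(y)$ affine. Then $y$ lies in a piece $\CZ$ that carries a
$GL_r$-torsor $\CP\to\CZ$ whose total space is a Deligne--Mumford stack.
\end{prop}

Let us first deduce Theorem~\ref{t:main} from it.

\ssec{Deligne--Mumford stacks and their quotients}

The next argument is a version, with coefficients in $k$, of the alternating \v{C}ech complex of
\cite[Tag 0721]{SP}.

\begin{lem} \label{l:DM}
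A quasi-compact Deligne--Mumford stack $\CP$ over $k$ has finite $\cd$.
\end{lem}

\begin{proof}
Choose an \'etale surjection $f:S\to\CP$ with $S$ affine. By quasi-compactness, its geometric fibers have
at most $d$ points, for some $d$. On the small \'etale site of $\CP$, consider $L:=f_!(k)$, whose stalks are
the vector spaces spanned by these fibers. The Koszul complex of the surjection $L\to k$,
$$0\to\Lambda^dL\to\dots\to\Lambda^2L\to L\to k\to 0,$$
is exact, as one sees on stalks. In characteristic $0$, $\Lambda^mL$ is a direct summand of
$L^{\otimes m}=(f_m)_!(k)$, where $f_m:S^{(m)}\to\CP$ is the $m$-fold fiber power of $f$.
So for a sheaf $\CF$ on $\CP$, the group $\on{Ext}^i_k(\Lambda^mL,\CF)$ is a direct summand of
$H^i(S^{(m)},f_m^*\CF)$. Therefore
$$\cd(\CP)\leq\max_{1\leq m\leq d}\bigl(\cd(S^{(m)})+m-1\bigr).$$
This is finite by Sect.~\ref{sss:rep}, because the $S^{(m)}$ are quasi-compact and quasi-separated
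algebraic spaces.
\end{proof}

\sssec{}

Let $\pi:\CP\to\CZ$ be as in Proposition~\ref{p:key}. Since $GL_r$ is linearly reductive, the trivial
representation is a direct summand of the regular one. Hence $\CO_\CZ$ is a direct summand of
$\pi_*\CO_\CP$, and every sheaf $\CF$ on $\CZ$ is a direct summand of $\pi_*\pi^*\CF$.
It follows that $\cd(\CZ)\leq\cd(\CP)<\infty$.

By Lemma~\ref{l:devissage}(c), we obtain $\cd(\CY)<\infty$. This proves Theorem~\ref{t:main}, granted the
proposition.

\ssec{Proof of Proposition~\ref{p:key}} \label{ss:proof key}

In this subsection direct and inverse images are \emph{not} derived. Let $K$ be the field over which
$y$ is defined, and put $G:=\Aut(y)$.

\sssec{Step 1: a sheaf with a faithful fiber}

The canonical morphism $i:BG\to\CY$ factors as
$$BG\to\CY\times\Spec(K)\to\CY.$$
The first arrow is a monomorphism: it identifies $BG$ with the full substack of objects locally isomorphic
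to $y$. It is of finite type, because $BG$ is of finite type over $K$ and $\CY$ is quasi-separated.
The second arrow is affine. So $i$ is quasi-affine, by
Sect.~\ref{sss:ZMT}.\footnote{This fact is known; see the proof of \cite[Lemma 4.2]{HNR}, where it is
deduced from the theory of residual gerbes.}

Since $G$ is affine, it has a faithful finite-dimensional representation $V$, which we view as a sheaf
on $BG$. The counit $i^*i_*V\to V$ is surjective. Indeed, after base change to $U$ this says that a
quasi-coherent sheaf on a quasi-affine scheme is generated by its global sections.

By Sect.~\ref{sss:union}, and because $\dim V<\infty$, there is a subsheaf $\CF\subset i_*V$ of finite
type for which $i^*\CF\to V$ is still surjective. Then $G$ acts faithfully on the fiber $y^*\CF$.
Let $r$ be the dimension of this fiber.

\sssec{Step 2: fixing the rank}

Choose a quasi-compact open neighborhood $\CW$ of $y$ on which the Fitting ideal $\Fit_r(\CF)$ is the unit
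ideal. Let $\CZ_0\subset\CW$ be the closed substack defined by $\Fit_{r-1}(\CF)$. It contains $y$, and
$\CF|_{\CZ_0}$ is a vector bundle of rank $r$ \cite[Tags 07ZC and 07ZD]{SP}.

\sssec{Step 3: finite presentation}

We claim that $\CF|_{\CZ_0}$ extends to a vector bundle $\CE$ of rank $r$ on a piece $\CZ\supset\CZ_0$.
If $\CY$ is Noetherian, take $\CZ=\CZ_0$.

In general, by Sect.~\ref{sss:union}, $\CZ_0$ is the filtered intersection of the closed pieces
$\CZ_\alpha\subset\CW$ that contain it. A vector bundle on $\CZ_0$ consists of a vector bundle on the
preimage of $\CZ_0$ in $U_0$, an isomorphism over its preimage in $U_1$, and a cocycle identity over its
preimage in $U_2$. All the algebraic spaces involved are quasi-compact and quasi-separated. So each of the
three extends to some $\CZ_\alpha$ \cite[Tags 07V7 and 0D2X]{SP}, which proves the claim.

\sssec{Step 4: the frame bundle}

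Let $\pi:\CP\to\CZ$ be the frame bundle of $\CE$. The automorphism group of a frame at a point $z$ is
$$\ker\bigl(\Aut(z)\to GL(z^*\CE)\bigr).$$
It depends only on $z$, and it is trivial for $z=y$ by Step 1. Since $\pi$ is open, the Deligne--Mumford
locus of $\CP$ (Sect.~\ref{sss:DM locus}) is therefore the preimage of an open neighborhood of $y$ in $\CZ$.
Replace $\CZ$ by a quasi-compact open substack of this neighborhood that contains $y$. \qed

\section{Compact generators of $\Dmod(\CY)$} \label{s:Dmod}

The category $\Dmod(\CY)$ depends only on $^{cl}\CY$. So in this section $\CY$ is a classical algebraic stack
of finite type over $k$. We keep the notation $p:U\to\CY$ and $p_n:U_n\to\CY$. We write $\Coh(\CY)$ for the
category of bounded complexes with coherent cohomology.

\ssec{Recollections on D-modules}

We use left D-modules, so that $\Dmod(\CY)=\QCoh(\CY_{\on{dR}})$. The following facts hold with no
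condition on automorphism groups. For the first two, see \cite{GR1}.

\sssec{} \label{sss:oblv}

The forgetful functor $\oblv:\Dmod(-)\to\QCoh(-)$ is continuous and conservative, and
$\oblv\circ f^!\simeq f^*\circ\oblv$ for every morphism $f$. One has descent:
$\Dmod(\CY)\simeq\Tot\,\Dmod(U_\bullet)$ with respect to $!$-pullbacks.
We let $f_+$ denote the right adjoint of the continuous functor $f^!$.

\sssec{} \label{sss:Kashiwara}

The category $\Dmod(\BA^n)$ is that of modules over the Weyl algebra, and $\Gamma(\BA^n,\oblv(-))$ is the
forgetful functor to $\Vect$. For a closed embedding $i$, the functor $i^!$ has a fully faithful left adjoint
$i_{\on{dR},*}$ (Kashiwara's lemma).

\sssec{} \label{sss:dR}

For the smooth morphism $p$, the functor $p_+$ is the usual direct image up to a shift, and it is computed by
the relative de Rham complex. Filtering this complex by the degree of forms gives a finite filtration of the
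functor $\oblv\circ p_+$, with subquotients
$$\CN\mapsto p_*\bigl(\Omega^j_{U/\CY}\otimes\oblv(\CN)\bigr)[-j].$$
See \cite[Sect.~1.5]{HTT} for smooth varieties, and \cite[Vol.~II, Ch.~4 and Ch.~9, Sect.~5]{GR2}
for the general formalism.

\ssec{Construction of the generators}

For $\CF\in\QCoh(\CY)$ define
$$\Phi_\CF:\Dmod(\CY)\to\Vect,\qquad\Phi_\CF(\CM):=\Gamma\bigl(\CY,\CF\otimes\oblv(\CM)\bigr).$$

\begin{prop} \label{p:corep}
If $\CF\in\Coh(\CY)$, then $\Phi_\CF$ is corepresented by an object $\CQ_\CF\in\Dmod(\CY)$.
\end{prop}

The proof is given in Sect.~\ref{ss:proof corep}.

\sssec{Proof of Theorem~\ref{t:Dmod}}

By Theorem~\ref{t:main}(i), $\Phi_\CF(\CM)$ preserves colimits in each of $\CF$ and $\CM$.
Continuity in $\CM$ says that the objects $\CQ_\CF$ are compact.

Suppose that $\Phi_\CF(\CM)=0$ for all coherent sheaves $\CF$. By continuity in $\CF$ and
Sect.~\ref{sss:union}, the same holds for all sheaves, and hence for all bounded complexes.
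By Sect.~\ref{sss:rep} we may take $\CF=p_*\CO_U$, and we get
$$0=\Phi_{p_*\CO_U}(\CM)\simeq\Gamma\bigl(U,\oblv(p^!\CM)\bigr).$$
Since $U$ is affine, Sect.~\ref{sss:oblv} gives $p^!\CM=0$ and then $\CM=0$. So the $\CQ_\CF$ generate. \qed

\begin{rem} \label{r:ind}
In the notation of \cite{DG}, adjunction and Serre duality show that the D-module induced from
$\mathbb{D}^{\on{Serre}}_\CY(\CF)$ also corepresents $\Phi_\CF$. Thus the $\CQ_\CF$ are exactly the generators
of \cite[Theorem 8.1.1]{DG}.
\end{rem}

\ssec{Proof of Proposition~\ref{p:corep}} \label{ss:proof corep}

All the functors to $\Vect$ below are accessible. By the adjoint functor theorem, they are
corepresentable if and only if they preserve limits.

\sssec{Step 1: affine schemes}

For $\CE\in\Coh(U)$, we claim that the functor $\Psi:=\Gamma(U,\CE\otimes\oblv(-))$ on $\Dmod(U)$ preserves limits.

Choose a closed embedding $i:U\to\BA^n$. The functor
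$$\Psi\circ i^!\simeq\Gamma\bigl(\BA^n,i_*\CE\otimes\oblv(-)\bigr)$$
preserves limits by Sect.~\ref{sss:Kashiwara}, because $i_*\CE$ is perfect. The functor $i^!$ also preserves
limits, and $i^!\circ i_{\on{dR},*}\simeq\on{Id}$. So for any diagram $\CN_a$ in $\Dmod(U)$,
$$\Psi(\lim\CN_a)\simeq\Psi\circ i^!(\lim i_{\on{dR},*}\CN_a)\simeq\lim\Psi(\CN_a).$$

\sssec{Step 2: the \v{C}ech nerve}

By Sect.~\ref{sss:dR} and the projection formula, $\Phi_\CF\circ p_+$ is a finite extension of the functors
of Step 1, taken for $\CE=p^*\CF\otimes\Omega^j_{U/\CY}[-j]$. Hence it preserves limits. Each $p_n$ factors
through $p$, and right adjoints preserve limits. So $\Phi_\CF\circ(p_n)_+$ preserves limits too, and is
corepresented by an object $\CQ_n\in\Dmod(U_n)$.

For a structure map $f:U_m\to U_n$ we have $(p_m)_+\simeq(p_n)_+\circ f_+$, compatibly with compositions.
By the Yoneda lemma, this gives a coherent system of isomorphisms $f^!\CQ_n\simeq\CQ_m$.
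So the $\CQ_n$ descend to an object $\CQ\in\Dmod(\CY)$, and
$$\CMaps(\CQ,\CM)\simeq\Tot\,\Phi_\CF\bigl((p_\bullet)_+p_\bullet^!\CM\bigr).$$

\sssec{Step 3: a retraction}

The functors $p_n^*\CF\otimes\oblv(-)$ commute with pullbacks in the augmented \v{C}ech nerve. By adjunction
we obtain maps of cosimplicial objects, natural in $\CM$,
$$\CF\otimes\oblv(\CM)\to\CF\otimes\oblv\bigl((p_\bullet)_+p_\bullet^!\CM\bigr)\to
(p_\bullet)_*p_\bullet^*\bigl(\CF\otimes\oblv(\CM)\bigr),$$
whose composition is the unit of the adjunction $(p_\bullet^*,(p_\bullet)_*)$. Apply $\Gamma(\CY,-)$ and totalize.
By descent for $\QCoh$, the result is a factorization of the identity,
$$\Phi_\CF(\CM)\to\CMaps(\CQ,\CM)\to\Phi_\CF(\CM).$$
Thus $\Phi_\CF$ is a retract of a functor that preserves limits, and so it preserves limits. \qed

\section{A variant without stratification} \label{s:variant}

\ssec{The statement}

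In this section stacks are classical, and direct and inverse images are not derived. If the diagonal of $\CY$ is
quasi-affine, Lemma~\ref{l:devissage} and Proposition~\ref{p:key} can both be replaced by the following
statement, which we have not found in the literature. This hypothesis is stronger than that of
Theorem~\ref{t:main}.

\begin{prop} \label{p:variant}
Let $\CY$ be a quasi-compact algebraic stack over $k$ with quasi-affine diagonal. There is a morphism
$\pi:\CP\to\CY$ from a quasi-compact Deligne--Mumford stack such that
$H^i(\CY,\CF)\to H^i(\CP,\pi^*\CF)$ is injective for all sheaves $\CF$ and all $i$.
In particular, $\cd(\CY)<\infty$ by Lemma~\ref{l:DM}.
\end{prop}

The stack $\CP$ is a substitute for the frame bundle of a sheaf that is not locally free.

\ssec{Proof of Proposition~\ref{p:variant}}

\sssec{Step 1: the construction}

The atlas $p:U\to\CY$ is quasi-affine, so finitely many functions embed $U\times_\CY U$ into an affine space
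over $U$. By Sect.~\ref{sss:union}, they are sections of $p^*\CE$ for a subsheaf $\CE\subset p_*\CO_U$ of finite
type. Then
$$U\to\CV:=\Spec_\CY\Sym(\CE)$$
is a monomorphism. Its image therefore lies in a quasi-compact open substack $\CX$ of the Deligne--Mumford
locus of $\CV$.

Suppose that $p^*\CE$ is generated by $r$ elements. Powers of $\CV$ and $\CX$ will be taken over $\CY$.
For $v\in\CV^r$ and $a\in\BA^r$ put $va:=\sum_j a_jv_j\in\CV$. Let
$$\CT:=\{(v,a)\in\CV^r\times\BA^r\mid va\in\CX\},$$
and let $\CP\subset\CV^r$ be the image of $\CT$. It is a quasi-compact open substack. It is Deligne--Mumford,
since $\Aut(v)\subset\Aut(va)$.

\sssec{Step 2: invariants}

Let $g\in GL_r$ act by $v\mapsto vg^{-1}$ and $a\mapsto ga$. We claim that for every $m$ the affine morphism
$$\mu_m:\CV^r\times(\BA^r)^m\to\CV^m,\qquad(v,a^1,\dots,a^m)\mapsto(va^1,\dots,va^m)$$
identifies $\CO_{\CV^m}$ with $((\mu_m)_*\CO)^{GL_r}$.

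Put $W=k^r$. The source is the relative spectrum of $\Sym(\CE\otimes W)\otimes\Sym(W^*\otimes k^m)$.
Invariants occur only in bidegrees $(n,n)$, where they equal
$$\CE^{\otimes n}\otimes_{k[S_n]}\on{End}_{GL_r}(W^{\otimes n})\otimes_{k[S_n]}(k^m)^{\otimes n}.$$
On $\Sym^n(\CE\otimes k^m)=\CE^{\otimes n}\otimes_{k[S_n]}(k^m)^{\otimes n}$, the map $\mu_m^*$ is induced by
$k[S_n]\to\on{End}_{GL_r}(W^{\otimes n})$. This homomorphism is surjective by Schur--Weyl duality. Its kernel kills
$\CE^{\otimes n}$, which is locally a quotient of $\CO\otimes W^{\otimes n}$. This proves the claim.

\sssec{Step 3: descent}

The inverse images of $\CF$ form an fppf sheaf on schemes over $\CY$, which we also denote by $\CF$. The
morphism $\CX\to\CY$ has a section over $U$, and $\CT\to\CP$ is smooth and surjective. So their \v{C}ech nerves
$\CX_\bullet$ and $\CT_\bullet$ compute $\Gamma(\CY,\CF)$ and $\Gamma(\CP,\CF)$, respectively.

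By construction, $\CX_{m-1}=\CX^m$ and $\CT_{m-1}=\mu_m^{-1}(\CX^m)$. By Step 2, the projection onto
$GL_r$-invariants is a cosimplicial retraction of
$$\Gamma(\CX_\bullet,\CF)\to\Gamma(\CT_\bullet,\CF).$$
Totalizing, we find that $\Gamma(\CY,\CF)$ is a direct summand of $\Gamma(\CP,\CF)$. \qed

\end{document}
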